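\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Et}{\widetilde E}
\newcommand{\res}{\operatorname{dres}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Summability in three indices is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated field $K$ of characteristic zero, with three commuting automorphisms $\sigma_i$, in which no algorithm decides whether a given element has the form $\sum_i(\sigma_i(g_i)-g_i)$. Hence no computable residues can form a complete obstruction to summability in $K$, and the existence of telescopers for fourfold sums is undecidable too. The field is generated by Weierstrass functions. We use discrete residues to show that summability in such fields detects whether two rational points of the projective line are linked by an algebraic correspondence. Correspondences built from Mahler maps then simulate counter machines.
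\end{abstract}

\keywords{Summability, discrete residues, difference fields, elliptic functions, Mahler maps, creative telescoping, undecidability}
\maketitle

\section{Introduction}

Residues turn summability into a finite calculation. Chen and Singer \cite{CS12} defined them for the shift and for $q$-dilations, and Arreche and Zhang \cite{AZ} for the Mahler operator. For a translation of an elliptic curve, Arreche and Babbitt \cite{AB} completed the orbit residues of \cite{DHRS}. In each of these cases a function is a difference exactly when its residues vanish. Beyond function fields of curves, the algorithms of Gosper \cite{Gos} and Karr \cite{Kar} decide summability for hypergeometric terms and for nested sums and products.

Let $K$ be a field with commuting automorphisms $\sigma_1,\dots,\sigma_r$. An element $f\in K$ is \emph{summable} if
\[
f=\sum_{i=1}^r\bigl(\sigma_i(g_i)-g_i\bigr)\qquad\text{for some }g_1,\dots,g_r\in K.
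\]
Deciding this for $r>1$ is a long-standing aim of symbolic summation, raised by Andrews and Paule \cite{AnP} and restated in \cite{CK}. For rational functions it was achieved in two variables in \cite{CS14,HW}, for any number of shifts in \cite{CDF}, and recently for any mixture of shifts and $q$-shifts in \cite{CDFW}. One may hope that the rest of the univariate theory will follow, and eventually that every finitely generated difference field will have a computable complete obstruction to summability.

We show that this fails for $r=3$, already for Weierstrass functions. Let $\K=\overline{\Q}$, let $E$ be an elliptic curve over $\K$ without complex multiplication, and let $\Et$ be its universal vector extension.

\begin{mthm}
Let $\mathcal A\subseteq\mathbb N$ be recursively enumerable. There exist an integer $N$, three commuting affine automorphisms of the algebraic group $\Et^2\times E^N$, and a computable sequence $(f_n)$ in its function field $K$, such that the constant field of $K$ is $\K$ and
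\[
f_n\text{ is summable in }K\iff n\in\mathcal A.
\]
In particular, there is a single such field in which summability is undecidable.
\end{mthm}

Seen as sequences in three indices, the elements of $K$ are rational expressions in finitely many values of $\wp$ and $\wp'$ at polynomials of degree at most three, and in two values of the Weierstrass $\zeta$-function corrected by linear terms.

We deduce that the existence of telescopers for fourfold sums is undecidable, whether the parameter carries a shift, a $q$-dilation or a Mahler operator (Corollary~\ref{cor:tel}). The same method reduces Hilbert's tenth problem over $\Q$ to summability under translations of $E^N$, which is the direct elliptic counterpart of the problem solved in \cite{CDFW} (Example~\ref{eg:h10}). The Main Theorem itself does not use Hilbert's tenth problem.

Earlier undecidability results concern polynomial solutions of general linear partial difference equations \cite{AbP} and solutions of nonlinear systems in sequences \cite{PSW}. We know of no earlier one for summability in a fixed finitely generated field. Our field is not a $\Pi\Sigma$-field. We do not settle the problem for $\Pi\Sigma$-fields with several operators, or for arbitrary fields with $r\le2$.

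Our strategy starts, as in \cite{CS14,CDF}, by sorting poles according to their stabilizers. It also uses the fact behind the panorbital residues of \cite{AB}: the differences of $\zeta$ are elliptic, although $\zeta$ is not. The new phenomenon is that a certificate may need a long chain of poles whose stabilizers are unrelated to those of the poles of $f$. We arrange for these chains to be the paths in a graph on the rational points of a conic. Following the arithmetic encodings of Minsky \cite{Min} and Conway \cite{Con}, we then make the paths into computations.

\section{Preliminaries}

\subsection{Summability and homology}

Let $\Gamma=\Z^r$ act on a $\K$-vector space $V$ by operators $\sigma^\gamma$, and put $\Delta_\gamma=\sigma^\gamma-1$. The Koszul complex of the $\sigma_i-1$ computes the homology groups $H_q(\Gamma,V)$. In particular, $H_0(V):=H_0(\Gamma,V)$ is $V$ modulo its summable elements. We write $v\equiv v'$ in $V$ if $v$ and $v'$ have the same class in $H_0(V)$.

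For $0\ne\gamma\in\Gamma_\Q:=\Gamma\otimes\Q$, let $\Gamma_\gamma=\Gamma\cap\Q\gamma$ and let $V^\gamma$ be the space of $\Gamma_\gamma$-invariants. For a plane $Z\subseteq\Gamma_\Q$ we define $\Gamma_Z$ and $V^Z$ likewise. Sums over $\gamma$ are taken over one vector from each line.

If $\gamma$ generates $\Gamma_\gamma$, it identifies $V^\gamma$ with $H_1(\Gamma_\gamma,V)$. We write $[\gamma,v]\in H_1(\Gamma,V)$ for the image of $v\in V^\gamma$, and put $[c\gamma,v]=c[\gamma,v]$ for $c\in\Q^\times$. Since $\Gamma$ acts trivially on its homology, $[\gamma,v]$ depends only on the class of $v$ in $H_0(V^\gamma)$. If the action on $V$ is trivial, then $H_1(\Gamma,V)=\Gamma\otimes V$ and $[\gamma,v]=\gamma\otimes v$.

We use Shapiro's lemma in the following form. If $\Gamma$ permutes the summands of $\bigoplus_xP_x$, with stabilizers $\Gamma_x$, then
\begin{equation}\label{eq:shapiro}
H_q\Bigl(\Gamma,\bigoplus_xP_x\Bigr)=\bigoplus_{x\bmod\Gamma}H_q(\Gamma_x,P_x).
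\end{equation}
We call $V$ \emph{acyclic} if $H_q(\Gamma,V)=0$ for all $q\ge1$.

\begin{lem}\label{lem:acyclic}
Let $0\to V\to C^1\to\dots\to C^n\to0$ be exact, with every $C^p$ acyclic. Then $V$ is acyclic and $H_0(V)\to H_0(C^1)$ is injective. Moreover, $V\otimes W$ is acyclic for every finite-dimensional unipotent $\Gamma$-module $W$.
\end{lem}

\begin{proof}
By induction on $n$, the module $C^1/V$ is acyclic. The long exact sequence gives the first two claims. For the last, filter $W$ with trivial quotients.
\end{proof}

\subsection{Data and their function fields}

Recall that $\Et$ is an extension of $E$ by $\mathbb G_a$. By a theorem of Laumon and Coleman \cite{Lau,Col} (see also \cite[Theorem~2.1]{FM}), for every field $\kappa\supseteq\K$ and every $n\ge0$,
\begin{equation}\label{eq:vanish}
H^0(\Et^n_\kappa,\mathcal O)=\kappa,\qquad H^i(\Et^n_\kappa,\mathcal O)=0\quad(i\ge1).
\end{equation}
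A proper closed subgroup $H\subset\Et$ therefore has finite image in $E$, since otherwise $\Et/H$ would be a nontrivial affine group.

Fix a rational function $z$ on $\Et$ with $z(x+c)=z(x)+c$ for $c\in\mathbb G_a$, so that $\K(\Et)=\K(E)(z)$. In complex coordinates $(t,s)$ on the universal cover one can take $z=s-\zeta(t)$.

\begin{defn}
A \emph{datum} is a finite-dimensional graded $\Q$-vector space $U=\bigoplus_{j\ge0}U_j$ with commuting operators $D_\gamma$ of degree $-1$, linear in $\gamma\in\Gamma_\Q$, such that $D_\gamma^2$ is injective on $U_j$ for all $j\ge2$ and $\gamma\neq0$. We put $N_\gamma=\ker(D_\gamma|_{U_1})$. The datum is \emph{separated} if $N_\gamma\cap N_{\gamma'}=0$ whenever $\gamma,\gamma'$ are linearly independent.
\end{defn}

Let $\Gamma$ act on $U$ by $\sigma^\gamma=\exp D_\gamma$, and put
\[
W(U)=(U/U_0)\otimes\K=W_1\oplus W_2\oplus\cdots.
\]
Then $U^\gamma=U_0\oplus N_\gamma$ and $W(U)^\gamma=W_1$.

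Choose a $\Gamma$-stable lattice $M\subset U$, by rescaling lattices in the $U_j$. Since $E(\K)$ has infinite rank, we can also choose a homomorphism $\iota:M\cap U_0\to\Et(\K)$ whose composite with $\Et\to E$ is injective. Let $X=X(U)\simeq\Et^n$ be the variety of homomorphisms $M\to\Et$ extending $\iota$. Each $m\in M$ is a map $X\to\Et$. The group $\Gamma$ acts on $X$ by affine automorphisms, and on functions by $\sigma^\gamma(g\circ m)=g\circ(\sigma^\gamma m)$.

For $m\in U\smallsetminus U_0$, let $z_m=\frac1k\,z\circ(km)$, where $k\ge1$ is least with $km\in M$. Then $\sigma^\gamma z_m=z_{\sigma^\gamma m}$. Differentiation along the fibres of $X\to E^n$ is a $\Gamma$-equivariant derivation
\[
d:\K(X)\to\K(X)\otimes W(U),\qquad dz_m=m\bmod U_0,\qquad\ker d=\K(E^n).
\]

The \emph{standard datum} is $\Q\oplus\Gamma_\Q^*$, in degrees $0$ and $1$, with $D_\gamma\ell=\ell(\gamma)$. Here $X=\Et^r$, and $\sigma_i$ translates the $i$-th coordinate by a fixed point. This datum is separated when $r=2$.

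\subsection{Orbit closures and polar parts}

Let $0\ne\gamma\in\Gamma$. Restricting homomorphisms to $M\cap U^\gamma$ gives a product projection $X\to Y_\gamma$, whose base and fibre are powers of $\Et$. The group $\Gamma_\gamma$ acts trivially on $Y_\gamma$.

\begin{lem}\label{lem:minimal}
A geometric fibre of $X\to Y_\gamma$ has no nonempty proper closed subset stable under $\sigma^\gamma$.
\end{lem}

\begin{proof}
Choose lattices $M\cap U^\gamma=M^0\subset\dots\subset M^s=M$ with $M^i=M^{i-1}\oplus\Z m_i$ and $\Delta_\gamma m_i\in M^{i-1}$. Let $B_i\simeq\Et^i$ be the variety of extensions to $M^i$ of the given point of $Y_\gamma$. We prove the assertion for $B_i$ by induction on $i$.

Let $\Sigma\subseteq B_i$ be a minimal nonempty closed stable subset. By induction it has dense image in $B_{i-1}$. Translations of the last coordinate commute with $\sigma^\gamma$, so each such translate of $\Sigma$ equals $\Sigma$ or misses it. The nonempty fibres of $\Sigma\to B_{i-1}$ are thus cosets of one closed subgroup $H\subseteq\Et$. If $H=\Et$ we are done.

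Otherwise some $k\ge1$ kills the image of $H$ in $E$. Then $km_i|_\Sigma$ induces a rational map $B_{i-1}\to E$. Such a map is a morphism and factors through $E^{i-1}$, so up to a constant it is given by some $m'\in M^{i-1}$. The element $m=km_i-m'$ therefore has constant image in $E$ on the part of $\Sigma$ above a dense open set. Hence $\Delta_\gamma m\in M^{i-1}$ induces the zero map $B_{i-1}\to E$.

It follows that $\Delta_\gamma m\in M^0$. So $D_\gamma^2m=0$, which gives $m\in U_0\oplus U_1$ and $\Delta_\gamma m\in M\cap U_0$. The choice of $\iota$ now gives $\Delta_\gamma m=0$. This contradicts $m\notin M^0$.
\end{proof}

Regard the varieties as schemes over a field $\kappa\supseteq\K$ on which $\Gamma$ acts trivially. For a point $x$ of codimension $p$, let $P_x=H^p_x(\mathcal O)$ be the local cohomology module. It is the function field if $p=0$, and the space $\kappa(X)/\mathcal O_x$ of polar parts if $p=1$.

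\begin{lem}\label{lem:descent}
Let $x\in X$ be fixed by $\sigma^\gamma$, with image $y\in Y_\gamma$. Then $x$ is the generic point of the fibre over $y$, so it is fixed by $\Gamma_\gamma$. Moreover, $P_x^\gamma=P_y$ and $(P_x/P_y)^\gamma=0$.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:minimal}, applied to the closure of $x$ in its fibre. For the second it suffices to show that $\ker(\Delta_\gamma^2|_{P_x})=P_y$.

If $g\in\kappa(x)$ and $\Delta_\gamma^2g=0$, then the span of $g$ and $\Delta_\gamma g$ is stable. Its polar locus on the fibre is stable, hence empty, and $g\in\kappa(y)$ by \eqref{eq:vanish}. By induction on the length, the kernel of $\Delta_\gamma^2$ on $L\otimes_{\mathcal O_y}\mathcal O_x$ is $L$ for every $\mathcal O_y$-module $L$ of finite length. Finally, $P_y$ is a union of such modules, and $P_x=P_y\otimes_{\mathcal O_y}\mathcal O_x$ by flatness.
\end{proof}

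\section{Stabilizers and summability}

In this section $U'$ is any datum, possibly zero, and $U$ is a separated datum. The symbols $N_\gamma$, $W=W(U)$ and $d$ refer to $U$. We choose $\iota$ jointly for $U'\oplus U$, so that the preceding lemmas apply to $X=X(U')\times X(U)$. Put
\[
F=\kappa(X(U')),\qquad\Omega=\kappa(X),\qquad Q=\Omega/F,\qquad Q_\gamma=\Omega^\gamma/F^\gamma.
\]
For $p\ge1$, let $C^p=\bigoplus P_x$, where $x$ runs over the points of codimension $p$ of $X$ above the generic point of $X(U')$. Let $C^p_\gamma=\bigoplus P_x^\gamma$, where $x$ runs over those fixed by $\Gamma_\gamma$.

\begin{prop}\label{prop:structure}
The sum of the $Q_\gamma$ in $Q$ is direct. The quotient $\overline Q=Q/\bigoplus Q_\gamma$ is acyclic for $\Gamma$, and $Q_\gamma$ is acyclic for $\Gamma/\Gamma_\gamma$. The maps
\[
H_0(Q_\gamma)\to H_0(C^1_\gamma)\qquad\text{and}\qquad
H_0(\overline Q)\to H_0\Bigl(C^1\big/\bigoplus_\gamma C^1_\gamma\Bigr)
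\]
are injective.
\end{prop}

\begin{proof}
The Cousin complex is a finite flasque resolution of the structure sheaf of a smooth variety \cite[Chapter~IV]{Har}. Applied to the generic fibre of $X\to X(U')$, it gives by \eqref{eq:vanish} an exact sequence
\[
0\to Q\to C^1\to C^2\to\cdots.
\]
The same construction on $Y_\gamma$, followed by flat pullback, gives by Lemma~\ref{lem:descent} an exact subcomplex $0\to Q_\gamma\to C^1_\gamma\to C^2_\gamma\to\cdots$.

Suppose that a point $x$ occurring in $C^p$ were fixed by independent $\gamma,\gamma'$. By Lemma~\ref{lem:descent}, its closure would be stable under the translations of $X(U)$ by $\Hom(M/(M\cap U^\gamma),\Et)$, and likewise for $\gamma'$. Since $U$ is separated, these two groups generate all translations of $X(U)$. The closure also dominates $X(U')$, so it would be $X$, contrary to $p\ge1$.

Every stabilizer is thus $0$ or some $\Gamma_\gamma$. Hence the sum of the $C^p_\gamma$ is direct, and $\Gamma/\Gamma_\gamma$ permutes the summands of $C^p_\gamma$ freely. The complex $C^\bullet/\bigoplus C^\bullet_\gamma$ resolves $\overline Q$. Its terms are acyclic by \eqref{eq:shapiro}, because
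\[
H_1(\Gamma_\gamma,P_x/P_x^\gamma)=(P_x/P_x^\gamma)^\gamma=0.
\]
Lemma~\ref{lem:acyclic} completes the proof.
\end{proof}

\begin{cor}\label{cor:h1}
Let $V=W(U'')$ for any datum $U''$, with degree-one part $V_1$, or let $V=V_1=\K$.
\begin{enumerate}
\item The symbols $[\gamma,\cdot\,]$ give an isomorphism
\[\bigoplus_\gamma H_0(Q_\gamma)\otimes V_1\simeq H_1(\Gamma,Q\otimes V).\]
\item The map $H_1(\Gamma,F\otimes V)\to H_1(\Gamma,\Omega\otimes V)$ is injective.
\item The map $H_0(F^\gamma)\to H_0(\Omega^\gamma)$ is injective.
\end{enumerate}
\end{cor}

\begin{proof}
The module $\overline Q\otimes V$ is acyclic for $\Gamma$, and each $Q_\gamma\otimes H_q(\Gamma_\gamma,V)$ is acyclic for $\Gamma/\Gamma_\gamma$. For $q\ge1$, the Hochschild--Serre spectral sequence therefore gives
\[
H_q(\Gamma,Q\otimes V)=\bigoplus_\gamma H_0\bigl(Q_\gamma\otimes H_q(\Gamma_\gamma,V)\bigr).
\]
For $q=1$ this is (1). For $q=2$ the right side vanishes, which gives (2). Statement (3) follows from $H_1(\Gamma/\Gamma_\gamma,Q_\gamma)=0$.
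\end{proof}

\begin{cor}\label{cor:lift}
Let $\xi\in H_1(\Gamma,F\otimes W)$, and suppose that its image in $H_1(\Gamma,\Omega\otimes W)$ is $dy$ for some $y\in H_1(\Gamma,\Omega)$. Then
\[
\xi=\sum_\gamma[\gamma,h_\gamma]\qquad\text{with }h_\gamma\in F^\gamma\otimes N_\gamma.
\]
Let $\partial$ be a $\Gamma$-equivariant $\kappa$-derivation of $F$, extended by zero on $\kappa(X(U))$. If $\partial y=0$, then we may also require $\partial h_\gamma\equiv0$ in $F^\gamma\otimes N_\gamma$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:h1}(1), $y=y_0+\sum[\gamma,y_\gamma]$, where $y_\gamma\in\Omega^\gamma$ and $y_0$ comes from $H_1(\Gamma,F)$. Since $y_\gamma$ is a function on $Y_\gamma$, we have $dy_\gamma\in\Omega^\gamma\otimes N_\gamma$. The class $dy=\sum[\gamma,dy_\gamma]$ vanishes in $H_1(\Gamma,Q\otimes W)$. By (1) again, $dy_\gamma\equiv h_\gamma$ in $\Omega^\gamma\otimes N_\gamma$ for some $h_\gamma\in F^\gamma\otimes N_\gamma$. Part (2) gives the formula for $\xi$.

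If $\partial y=0$, then (1) gives $\partial y_\gamma\equiv0$ in $Q_\gamma$. Hence $\partial h_\gamma\equiv d\partial y_\gamma\equiv0$ in $\Omega^\gamma\otimes N_\gamma$, and (3) applies.
\end{proof}

\section{Graphs and discrete residues}

In this section $r=3$, and $x_0,x_1,x_2$ are the coordinates on $\Gamma_\Q$. For pairs $\alpha=(\alpha_0,\alpha_1)$ and $\beta=(\beta_0,\beta_1)$, put
\begin{align*}
\gamma(\alpha)&=(\alpha_0^2,\alpha_0\alpha_1,\alpha_1^2),\\
\ell_{\alpha,\beta}&=\alpha_1\beta_1x_0-(\alpha_0\beta_1+\alpha_1\beta_0)x_1+\alpha_0\beta_0x_2.
\end{align*}
Thus $\gamma(\alpha)$ runs over a conic, and $\ell=\ell_{\alpha,\beta}$ is the equation of the chord through $\gamma(\alpha)$ and $\gamma(\beta)$. We represent $a\in\mathbb P^1(\Q)$ by $(1,a)$, or by $(0,1)$ if $a=\infty$.

Let $R_j$ be the space of rational binary forms of degree $j$. Let $S_j$ be the space of rational forms of bidegree $(j,j)$ that are symmetric in $\alpha$ and $\beta$. Then $S=\bigoplus S_j$ is the polynomial ring in the three coefficients of $\ell$.

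\begin{defn}
A form $\Phi\in S_\nu$, $\nu\ge1$, is \emph{admissible} if it has no factor in $S_1$ and $\Phi(a,a)\ne0$ for all $a\in\mathbb P^1(\Q)$. Its \emph{graph} $\mathcal G_\Phi$ has vertex set $\mathbb P^1(\Q)$, with an edge $\{a,b\}$ whenever $\Phi(a,b)=0$.
\end{defn}

\subsection{The datum of a graph}

\begin{prop}\label{prop:datum}
For admissible $\Phi$ there are a separated datum $U=U_0\oplus\dots\oplus U_3$ and nonzero vectors $w_a\in U_1$, for $a\in\mathbb P^1(\Q)$, with the following properties. Here $W=W(U)$ and $W'=W_1\oplus W_2$.
\begin{enumerate}
\item $N_{\gamma(a)}=\Q w_a$, and $N_\gamma=0$ if $\gamma$ is not on the conic.
\item Let $Z$ be a plane. The classes $[\gamma(a),w_a]\in H_1(\Gamma_Z,W)$ with $\gamma(a)\in Z$, of which there are at most two, are nonzero. Suppose there are two, indexed by $a$ and $b$. If $\{a,b\}$ is an edge they are equal, already in $H_1(\Gamma_Z,W')$. Otherwise they are linearly independent.
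\item $H_2(\Gamma,W')$ and $H_2(\Gamma,W_1)$ have the same image in $H_2(\Gamma,W)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the dual spaces.} Let $k=2\nu+1$, and fix $\pi\in R_{k+2}$ irreducible over $\Q$. Define three spaces as follows.
\begin{itemize}
\item $A_0$ consists of the pairs $(\chi,u)$, with $\chi\in R_k\otimes\Gamma_\Q^*$ and $u$ a symmetric bilinear form on $\Gamma_\Q$ with values in $S_k$, such that
\[\chi_\alpha(\gamma(\alpha))=0,\qquad u(\gamma(\beta),\cdot)=\pi(\beta)\chi_\alpha.\]
\item $A_1$ consists of the pairs $(\omega,\lambda)\in R_k\times(S_k\otimes\Gamma_\Q^*)$ with $\lambda(\gamma(\beta))=\pi(\beta)\omega(\alpha)$, modulo the pairs $(0,\tau\Phi\ell)$ with $\tau\in S_{k-\nu-1}$.
\item $A_2=S_k/\Phi S_{k-\nu}$.
\end{itemize}
The vectors $x\in\Gamma_\Q$ act by the commuting operators
\[
x(\chi,u)=(\chi(x),u(x,\cdot)),\qquad x(\omega,\lambda)=\lambda(x).
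\]

The map $S_k\otimes\Gamma_\Q^*\to R_k\otimes R_{k+2}$, $\lambda\mapsto\lambda(\gamma(\beta))$, has kernel $S_{k-1}\ell$, since by symmetry an element of the kernel also kills $\gamma(\alpha)$. It is surjective, since
\[
3\dim S_k-\dim S_{k-1}=(k+1)(k+3).
\]
Hence every $\omega$ occurs in $A_1$.

Every $\chi$ with $\chi_\alpha(\gamma(\alpha))=0$ occurs in $A_0$. Indeed, the same surjectivity gives a bilinear form $u'$ with $u'(\gamma(\beta),\cdot)=\pi(\beta)\chi_\alpha$. The difference of $u'$ and its transpose vanishes on $(\gamma(\beta),\gamma(\alpha))$, so its wedge product with $\ell$ is zero. By exactness of the Koszul complex of $S$, it equals $\ell\otimes\lambda-\lambda\otimes\ell$ for some $\lambda\in S_{k-1}\otimes\Gamma_\Q^*$. Take $u=u'-\ell\otimes\lambda$.

\emph{Step 2: multiplication by $x\neq0$.} We claim that
\begin{equation}\label{eq:mult}
x^2A_0=A_2,\qquad
xA_0=\begin{cases}\{(\omega,\lambda):\omega(a)=0\}&\text{if }x=\gamma(a),\\ A_1&\text{if $x$ is not on the conic.}\end{cases}
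\end{equation}
The possible $\chi$ are the combinations of $\alpha_1x_0-\alpha_0x_1$ and $\alpha_1x_1-\alpha_0x_2$ with coefficients in $R_{k-1}$. So $\chi(x)$ runs over exactly the forms $\omega$ allowed in \eqref{eq:mult}. To prove the formula for $xA_0$, it remains to obtain every pair $(0,\tau\ell)$. The elements $(0,\tau\,\ell\otimes\ell)\in A_0$ and $(0,\tau\ell)\in A_1$ allow us to compute modulo $\ell(x)$.

Suppose that $x=\gamma(a)$. Setting $\beta=a$ identifies $(S/\ell(x))_j$ with $R_j$. For $\rho\in R_{k-1}$ and $\chi_\alpha=\rho(\alpha)\ell_{\alpha,a}$, we get $x(\chi,u)=(0,\tau\ell)$, where $\tau$ restricts to $\pi(a)\rho$. This gives $xA_0$. Next, $\lambda(x)$ restricts to $\pi(a)\omega$. Since $\Phi(a,a)\ne0$, the forms with $\omega(a)=0$ represent all classes of $R_k$ modulo $\Phi(\alpha,a)$. This gives $x^2A_0=A_2$.

Suppose that $x$ is not on the conic. Then $\ell(x)=0$ is the graph of an involution $\alpha\mapsto\bar\alpha$ defined over $\Q$. Write $\bar g(\alpha)=g(\bar\alpha)$. The form $\Phi_x=\Phi(\alpha,\bar\alpha)$ is nonzero by admissibility. It has degree $2\nu<\deg\pi$, so it is coprime to $\bar\pi$. Hence $\Phi_x$ and $\bar\pi$ generate all binary forms of degree at least $2\nu+(k+2)-1=2k$.

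After extending scalars and changing coordinates we may take $x=(0,1,0)$ and $\bar\alpha=(\alpha_0,-\alpha_1)$. Setting $\beta=\bar\alpha$ identifies $(S/\ell(x))_j$ with the forms of degree $2j$ that are even in $\alpha_1$. For $\rho\in R_{k-2}$ and $\chi_\alpha=\rho(\alpha)\ell_{\alpha,\bar\alpha}$ we again have $x(\chi,u)=(0,\tau\ell)$. Since $\gamma(\alpha)-\gamma(\bar\alpha)=2\alpha_0\alpha_1x$, the restrictions of $\tau$ and of $\lambda(x)$ are
\[
\frac{\pi\bar\rho-\bar\pi\rho}{2\alpha_0\alpha_1}\qquad\text{and}\qquad
\frac{\pi\bar\omega-\bar\pi\omega}{2\alpha_0\alpha_1}.
\]
Given an even form $g$ of degree $2k-2$, write $-\alpha_0\alpha_1g=\bar\pi\rho+\Phi_xg'$ and take odd parts. This shows that the first expression attains every class modulo $\Phi_x$, so $xA_0=A_1$. The same argument in degree $2k$ gives $xA_1=A_2$. This proves \eqref{eq:mult}.

\emph{Step 3: the datum.} For $j\le2$, let $U_j=A_j^*$, and let $D_x$ be the transpose of multiplication by $x$. Put
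\[
U_3=\{s\in\Hom(\Gamma_\Q,U_2):D_xs(x')=D_{x'}s(x)\text{ for all }x,x'\},\qquad D_xs=s(x).
\]
By \eqref{eq:mult}, $D_x^2$ is injective on $U_2$. If $s(x)=0$, then $D_xs(x')=0$ for all $x'$, so $s=0$. Hence $U$ is a datum. Define $w_a(\omega,\lambda)=\omega(a)/\pi(a)$. Then \eqref{eq:mult} gives (1). No two of the $w_a$ are proportional, so $U$ is separated.

Let $\gamma,\gamma'$ be a basis of $Z$. We have $H_2(\Gamma_Z,W/W_1)=(W/W_1)^Z=W_2$. So the kernel of $\Gamma_Z\otimes W_1\to H_1(\Gamma_Z,W)$ consists of the tensors
\[
\gamma\otimes D_{\gamma'}v-\gamma'\otimes D_\gamma v,\qquad v\in W_2,
\]
and the same holds for $W'$. Take $\gamma=\gamma(a)$. Since $D_\gamma$ is injective on $W_2$, the tensor $\gamma\otimes w_a$ is not in this kernel.

Now take also $\gamma'=\gamma(b)$. A nontrivial relation between the two classes gives $v\ne0$ with $D_{\gamma'}v\in\K w_a$ and $D_\gamma v\in\K w_b$. As $w_a$ and $w_b$ kill the pairs $(0,\tau\ell)$, the functional $v$ kills $\ell(\gamma)S_{k-1}+\ell(\gamma')S_{k-1}$. It is therefore a multiple of evaluation at $(a,b)$. It also kills $\Phi S_{k-\nu}$, so $\Phi(a,b)=0$. Conversely, if $\Phi(a,b)=0$, let $v$ be evaluation at $(a,b)$ divided by $\pi(a)\pi(b)$. Then $D_{\gamma'}v=w_a$ and $D_\gamma v=w_b$. This proves (2).

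Finally, $H_2(\Gamma,\cdot)\simeq H^1(\Gamma,\cdot)$ by self-duality of the Koszul complex. The $W_2$-component of a $1$-cocycle with values in $W'$ is an element $s\in W_3$. Subtracting the coboundary of $s$ leaves a cocycle with values in $W_1$. This proves (3).
\end{proof}

\subsection{Discrete residues along planes}

From now on $U$ is as in Proposition~\ref{prop:datum}, $U'$ is the standard datum, and $F=\K(\Et^3)$. Let $e=(0,1,0)$. Let $\partial$ be the derivation of $F$ along the subgroup $\mathbb G_a$ of the middle factor. It commutes with $\Gamma$, and $\partial z_\ell=\ell(e)$ for $0\ne\ell\in\Gamma_\Q^*$.

The field $F^\gamma$ belongs to the standard datum of the rank-two group $\Gamma/\Gamma_\gamma$. Proposition~\ref{prop:structure} applies to it over the base field $\K$, with the spaces $F^Z/\K$, for $Z\ni\gamma$, in the role of the $Q_\gamma$. By Corollary~\ref{cor:h1}(3), each $F^Z$ carries a $\Gamma$-invariant linear form $\mu_Z$ with $\mu_Z(1)=1$. We fix one for each $Z$. By Proposition~\ref{prop:structure}, these forms glue on $\sum_{Z\ni\gamma}F^Z$, and $H_0(\sum_{Z\ni\gamma}F^Z)$ injects into $H_0(F^\gamma)$. So there is a $\Gamma$-invariant linear form $\mu_a$ on $F^{\gamma(a)}$ that extends $\mu_Z$ for every $Z\ni\gamma(a)$.

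\begin{lem}\label{lem:residues}
Let $h_a\in F^{\gamma(a)}$, almost all zero, satisfy
\[
\sum_a[\gamma(a),h_a\otimes w_a]=0\qquad\text{in }H_1(\Gamma,F\otimes W).
\]
Then $\sum_{a\in\mathcal C}\mu_a(\partial h_a)=0$ for each connected component $\mathcal C$ of $\mathcal G_\Phi$.
\end{lem}

\begin{proof}
Let $D\subset\Et^3$ be a prime divisor, and fix coset representatives $\delta$ for its stabilizer $\Gamma_D$. The \emph{discrete residue} $\res(h,D)\in P_D$ is the sum of the polar parts of the $\sigma^\delta h$ along $D$. By \eqref{eq:shapiro}, the hypothesis gives
\begin{equation}\label{eq:res}
\sum_{\gamma(a)\in\Gamma_D\otimes\Q}[\gamma(a),\res(h_a,D)\otimes w_a]=0
\qquad\text{in }H_1(\Gamma_D,P_D\otimes W).
\end{equation}
By Lemma~\ref{lem:descent}, a nonzero $\Gamma_D$ is some $\Gamma_\gamma$ or some $\Gamma_Z$. If $\Gamma_D=\Gamma_{\gamma(a)}$, then \eqref{eq:res} says that $\res(h_a,D)=0$.

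Suppose that $\Gamma_D=\Gamma_Z$. In coordinates adapted to $Z$ we have $D=\Et^2\times\mathfrak c$ for a curve $\mathfrak c\subset\Et$, and $\Gamma_Z$ acts on the first factor only. Write the completed local ring of $\Et$ along $\mathfrak c$ as $\kappa[[t]]$, with $\kappa\supseteq\K$, and let $L=\kappa(\Et^2)$. Then
\[
P_D=\bigoplus_{j\ge1}Lt^{-j},\qquad P_D^Z=\bigoplus_{j\ge1}\kappa t^{-j}.
\]
Apply Corollary~\ref{cor:h1}(1) to the action of $\Gamma_Z$ on $L$ over $\kappa$, one coefficient at a time. It shows that each $\res(h_a,D)$ in \eqref{eq:res} vanishes in $H_0(\Gamma_Z,P_D^{\gamma(a)}/P_D^Z)$.

By these two cases and the second injection of Proposition~\ref{prop:structure}, $h_a$ vanishes in $H_0(F^{\gamma(a)}/\sum_{Z\ni\gamma(a)}F^Z)$. The hypothesis and the conclusion depend only on the class of $h_a$ in $H_0(F^{\gamma(a)})$. So we may assume that
\[
h_a=\sum_{Z\ni\gamma(a)}\varphi_{a,Z},\qquad\varphi_{a,Z}\in F^Z.
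\]

For $\Gamma_D=\Gamma_Z$ we now have $\res(h_a,D)=\res(\varphi_{a,Z},D)\in P_D^Z$. By Corollary~\ref{cor:h1}(2) for $L$, equation \eqref{eq:res} holds already in $H_1(\Gamma_Z,W)\otimes P_D^Z$. Combine Proposition~\ref{prop:datum}(2) with the first injection of Proposition~\ref{prop:structure}. If $Z$ is the chord of an edge $\{a,b\}$, we get $\varphi_{a,Z}+\varphi_{b,Z}\equiv0$ in $F^Z/\K$. For any other $Z$ we get $\varphi_{a,Z}\equiv0$ in $F^Z/\K$ for each $a$.

An edge has both ends or neither in $\mathcal C$, and $\partial$ kills $\K$. Therefore
\[
\sum_{a\in\mathcal C}\mu_a(\partial h_a)
=\sum_Z\mu_Z\Bigl(\partial\sum_{a\in\mathcal C,\ \gamma(a)\in Z}\varphi_{a,Z}\Bigr)=0.\qedhere
\]
\end{proof}

\subsection{Summability and paths}

Let $\Omega=\K(X(U')\times X(U))$, and put
\[
K=\{g\in\Omega:\partial g=0,\ dg=0\},\qquad F_0=F\cap K.
\]
Then $K$ is the function field of $(\Et\times E\times\Et)\times E^n$, where $n=\dim W$. Its constant field is $\K$, because $\Omega^\gamma=F^\gamma$ for $\gamma$ off the conic and $F$ has constant field $\K$. Define
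\[
T=\{t\in F:\partial t\in\K\},\qquad T'=\{g\in\Omega:\partial g=0,\ dg\in F_0\otimes W\}.
\]
We have exact sequences of $\Gamma$-modules
\begin{gather}
0\to F_0\to T\xrightarrow{\ \partial\ }\K\to0,\label{eq:T}\\
0\to K\to T'\xrightarrow{\ d\ }F_0\otimes W\to0.\label{eq:Tprime}
\end{gather}
Let $\delta:H_1(\Gamma,F_0\otimes W)\to H_0(K)$ be the connecting map of \eqref{eq:Tprime}.

For a plane $Z\not\ni e$, let $t_Z=z_\ell$, where $\ell$ has kernel $Z$ and $\ell(e)=1$. Then $t_Z\in T^Z$ and $\partial t_Z=1$. For positive rational $a,b$ we have $\ell_{a,b}(e)=-(a+b)\ne0$, so this applies to the chord through $\gamma(a)$ and $\gamma(b)$. We write $t_a$ for the function attached to the tangent $\ell_{a,a}=0$.

\begin{defn}\label{defn:f}
Let $a,b$ be positive rational numbers such that
\begin{equation}\label{eq:same}
[\gamma(a),w_a]=[\gamma(b),w_b]\qquad\text{in }H_1(\Gamma,W').
\end{equation}
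By \eqref{eq:T}, the class
\[
\theta=[\gamma(a),t_a\otimes w_a]-[\gamma(b),t_b\otimes w_b]\in H_1(\Gamma,T\otimes W')
\]
comes from some $\xi'\in H_1(\Gamma,F_0\otimes W')$. Let $\xi$ be the image of $\xi'$ in $H_1(\Gamma,F_0\otimes W)$, and let $f_{a,b}\in K$ be any representative of $\delta\xi$.
\end{defn}

Such an $f_{a,b}$ can be computed from $a$ and $b$. Write a Koszul cycle for $\theta$. Its image under $\partial$ is the boundary of some $v\in(W')^3$, found by finite-dimensional linear algebra. Subtract the boundary of $t_a\otimes v$. Expand the result in a fixed basis of $U/U_0$, replace each $h\otimes m$ by $hz_m$, and apply the Koszul differential.

\begin{prop}\label{prop:paths}
If $f_{a,b}$ is summable in $K$, then $a$ and $b$ lie in the same component of $\mathcal G_\Phi$. If they are joined by a path of positive vertices, then $f_{a,b}$ is summable in $K$.
\end{prop}

\begin{proof}
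Suppose that $\delta\xi=0$. Then $\xi=dy$ for some $y\in H_1(\Gamma,T')$, and $\partial y=0$ in $H_1(\Gamma,\Omega)$. Corollary~\ref{cor:lift} and Proposition~\ref{prop:datum}(1) give $h_c\in F^{\gamma(c)}$ with $\mu_c(\partial h_c)=0$ and
\[
[\gamma(a),t_a\otimes w_a]-[\gamma(b),t_b\otimes w_b]-\sum_c[\gamma(c),h_c\otimes w_c]=0
\]
in $H_1(\Gamma,F\otimes W)$. If $b$ were not in the component of $a$, Lemma~\ref{lem:residues} for that component would give $1=\mu_a(\partial t_a)=0$.

Conversely, let $a=a_0,\dots,a_s=b$ be a path of positive vertices. Let $Z_i$ be the chord of $\{a_{i-1},a_i\}$. Put $t^{(0)}=t_a$, $t^{(s+1)}=t_b$, and $t^{(i)}=t_{Z_i}$ for $1\le i\le s$. The map $w\mapsto t^{(i)}\otimes w$ is $\Gamma_{Z_i}$-equivariant, so Proposition~\ref{prop:datum}(2) gives
\[
[\gamma(a_{i-1}),t^{(i)}\otimes w_{a_{i-1}}]=[\gamma(a_i),t^{(i)}\otimes w_{a_i}]
\qquad\text{in }H_1(\Gamma,T\otimes W').
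\]
Let $h_i=t^{(i)}-t^{(i+1)}\in F_0^{\gamma(a_i)}$. By telescoping, the class
\[
\eta'=\sum_{i=0}^s[\gamma(a_i),h_i\otimes w_{a_i}]\in H_1(\Gamma,F_0\otimes W')
\]
maps to $\theta$. Let $\eta$ be its image in $H_1(\Gamma,F_0\otimes W)$. Each $h_i\otimes w_{a_i}$ has the $\gamma(a_i)$-invariant lift $h_iz_{w_{a_i}}\in T'$, so $\delta\eta=0$.

It remains to show that $\xi=\eta$. The difference $\xi'-\eta'$ comes from $H_2(\Gamma,W')$ under the connecting map of \eqref{eq:T}. By Proposition~\ref{prop:datum}(3), $\xi-\eta$ thus comes from $H_2(\Gamma,W_1)=\bigwedge^2\Gamma\otimes W_1$. This space is spanned by the images of the $H_2(\Gamma_Z,W_1)$ with $e\notin Z$. The connecting map kills each of these images, because $t_Z$ splits \eqref{eq:T} over $\Gamma_Z$.
\end{proof}

\subsection{Proof of the Main Theorem}

By Minsky's theorem \cite[Chapter~14]{Min}, there is a deterministic two-counter machine which, started with counters $(2^n,0)$, halts if and only if $n\in\mathcal A$. We may assume that it empties its counters before halting. Encode counters $(x,y)$ by $m=3^x5^y$, and let $q\in\{3,5\}$.

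An increment in state $i$ becomes a rule $(i,k)\to(j,qk)$. A test with decrement becomes the rule $(i,qk)\to(j,k)$, together with the rules $(i,s+qk)\to(j',s+qk)$ for $0<s<q$. We obtain finitely many rules
\[
\rho:\ (i,s+qk)\to(j,s'+q'k)\qquad(k\in\Z),\qquad q,q'\in\{1,3,5\}.
\]
At most one rule applies to each pair $(i,m)$ with $m\in\Z$, and none applies in the halting state. So the set of pairs that reach $(\mathrm{halt},1)$ is closed under successors and predecessors. It is therefore the component of $(\mathrm{halt},1)$ in the undirected graph of the rules.

Assign distinct odd primes $\vartheta_i$ and $\vartheta_\rho$ to the states and the rules. To each of the two sides $(i,s+qk)$ of each rule $\rho$, attach the form
\[
\psi(\alpha,\beta)=\alpha_1^{11}\beta_1^{p}-c^{11}\vartheta_\rho^{\,p}\,\alpha_0^{11}\beta_0^{p},
\qquad p=7q,\quad c=\vartheta_i2^{7s}.
\]
Since $p$ and $11$ are coprime, $\psi$ is irreducible. Apart from $(0,\infty)$ and $(\infty,0)$, its rational zeros are given by two Mahler maps:
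\begin{equation}\label{eq:edges}
(\alpha,\beta)=(cv^p,\ \vartheta_\rho v^{-11}),\qquad v\in\Q^\times.
\end{equation}
The two entries are never equal, since that would require $v^{p+11}=\vartheta_\rho/c$. Hence the product $\Phi$ of all the forms $\psi(\alpha,\beta)\psi(\beta,\alpha)$ is admissible.

Represent the pair $(i,m)$ by the vertex $\vartheta_i2^{7m}$. Represent the instance $k$ of the rule $\rho$ by the vertex $\vartheta_\rho2^{-11k}$. We determine their neighbours by comparing prime factorizations in \eqref{eq:edges}; signs cause no ambiguity, as $p$ and $11$ are odd.
\begin{itemize}
\item The vertex $\vartheta_i2^{7m}$ is never a second entry. It is a first entry exactly when the side has state $i$ and $m=s+qk$ for some $k\in\Z$, and then $v=2^k$.
\item The vertex $\vartheta_\rho2^{-11k}$ is never a first entry. It is a second entry exactly for the two sides of $\rho$, and then $v=2^k$.
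\end{itemize}
These positive vertices therefore form a union of components of $\mathcal G_\Phi$. On them, $\mathcal G_\Phi$ is the graph of the rules with each edge subdivided. Thus
\[
a_n=\vartheta_{\mathrm{start}}\,2^{7\cdot3^{2^n}}\qquad\text{and}\qquad b=\vartheta_{\mathrm{halt}}\,2^7
\]
are connected if and only if $n\in\mathcal A$.

We must still check \eqref{eq:same}. By the formula for $w_a$, any linear form on $H_1(\Gamma,W')$ sends $[\gamma(a),w_a]$ to $g(a)$ for some rational function $g$. Proposition~\ref{prop:datum}(2) gives $g(cv^p)=g(\vartheta_\rho v^{-11})$ for all $v\in\Q^\times$. So $p\deg g=11\deg g$, and $g$ is constant. Hence \eqref{eq:same} always holds.

By Proposition~\ref{prop:paths}, the computable sequence $f_n=f_{a_n,b}$ has the required property. Taking $\mathcal A$ non-recursive gives the last assertion.\qed

\subsection{Telescopers}

Let $K$ and $f_n$ be as in the Main Theorem. Extend $\sigma_1,\sigma_2,\sigma_3$ to $K(x,t)$ by fixing $x$ and $t$, and let $\sigma_4$ be the shift $x\mapsto x+1$. Let $\tau$ fix $K(x)$ and send $t$ to $t+1$, to $qt$ with $q\in\K^\times$ not a root of unity, or to $t^p$ with $p\ge2$. A \emph{telescoper} for $g\in K(x,t)$ is a nonzero operator $\mathcal L=\sum c_j\tau^j$, with $c_j\in\K(t)$, such that $\mathcal L(g)$ is summable with respect to $\sigma_1,\dots,\sigma_4$.

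\begin{cor}\label{cor:tel}
The element $f_n/(x-t^2)$ has a telescoper if and only if $n\in\mathcal A$.
\end{cor}

\begin{proof}
If $f_n$ is summable, take $\mathcal L=1$. Conversely, let $\mathcal L$ be a telescoper with $c_j\ne0$. The elements $\tau^i(t)^2$, $i\ge0$, are distinct modulo $\Z$. Summing the residues at $x\in\tau^j(t)^2+\Z$ gives a map $K(x,t)\to K(t)$ that commutes with $\sigma_1,\sigma_2,\sigma_3$ and kills the image of $\sigma_4-1$. So $c_jf_n$ is summable in $K(t)$. Taking a nonzero Laurent coefficient of $c_j$ at $t=0$ shows that $f_n$ is summable in $K$.
\end{proof}

\section{Examples}

Both examples use a separated datum $U=U_0\oplus U_1$ and $U'=0$. Then $\Gamma$ acts on $K=\ker d=\K(E^N)$ by translations. The sequence \eqref{eq:Tprime}, with $F_0=\K$ and $\partial=0$, gives a map $\delta:\Gamma\otimes W\to H_0(K)$. By Corollary~\ref{cor:lift}, and because $z_w$ is $\gamma$-invariant for $w\in N_\gamma$,
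\begin{equation}\label{eq:kernel}
\ker\delta=\sum_\gamma\gamma\otimes N_\gamma\otimes\K.
\end{equation}

\begin{eg}
Let $r=1$ and let $U$ be the standard datum. Then $N_\gamma=0$, so \eqref{eq:kernel} says that the elliptic function $\sigma(z)-z$ is not summable in $\K(E)$. Its orbit residues all vanish, since it is a difference in $\K(\Et)$. This is the kind of obstruction that the panorbital residues of \cite{AB} were introduced to detect.
\end{eg}

\begin{eg}\label{eg:h10}
Let $P\in\Q[x_1,\dots,x_n]$ have degree at most $k+1$, where $k\ge1$. Take $r=n+3$, with coordinates $x_0,\dots,x_n,y,y'$. Let $I$ be the homogeneous ideal generated by
\[
x_0^{k+1}P(x_1/x_0,\dots,x_n/x_0),\qquad\prod_{j=0}^k(y-jx_0),\qquad y'(y'-x_0).
\]
Let $U_1\subseteq\Gamma_\Q^{\otimes k}$ be the space of symmetric tensors. Let $\Theta$ be the space of symmetric tensors of degree $k+1$ killed by $I_{k+1}$. Put $U_0=(\Gamma_\Q\otimes U_1)/\Theta$ and $D_\gamma w=\gamma\otimes w$.

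The tensor $\gamma\otimes w$ is symmetric only if $w\in\Q\gamma^{\otimes k}$. So $N_\gamma=\Q\gamma^{\otimes k}$ if $\gamma$ is a zero of $I$, and $N_\gamma=0$ otherwise. The datum is separated, and by \eqref{eq:kernel} the kernel of $\delta$ is spanned by the $\gamma^{\otimes(k+1)}$ for the rational zeros $\gamma$ of $I$.

Let $\xi$ be the symmetric tensor dual to the monomial $y^ky'$. If $P(a)=0$ for some $a\in\Q^n$, then $I$ vanishes at the points $(1,a,j,j')$ with $0\le j\le k$ and $0\le j'\le1$. The finite difference of $\gamma^{\otimes(k+1)}$ over this grid is a nonzero multiple of $\xi$, so $\delta\xi=0$. If $P$ has no rational zero, then every rational zero of $I$ has $x_0=y=y'=0$. The form $y^ky'$ then kills $\ker\delta$ but not $\xi$.

Thus a representative of $\delta\xi$ is summable under these $n+3$ translations of $E^N$ if and only if $P$ has a rational zero. The recent preprints \cite{OAI,Sun} show that the latter question is undecidable, even for a fixed $n$. Granting them, summability of elliptic functions is undecidable for a fixed number of translations, with $N$ and the translations now part of the input.
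\end{eg}

\end{document}
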